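\documentclass[12pt]{amsproc}

\usepackage{geometry, enumerate, amsmath, amssymb, amsthm, mathrsfs, hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}\newtheorem{Def}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\msE}{\mathscr{E}}
\newcommand{\ev}{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{$\sigma$-elementary Lie rings and the sparsity of their covering numbers}
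\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covering number $\sigma(L)$ of a Lie ring $L$ is the least number of proper subrings with union $L$, and $L$ is $\sigma$-elementary if each of its proper quotients has a larger covering number. We prove that a finite covering number is always attained on a finite quotient, although a subring of finite index in a Lie ring need not contain an ideal of finite index. For Lie rings with $30L=L$, we describe the structure of those that are $\sigma$-elementary, and we show that all but $O(X^{1-\delta})$ of the covering numbers up to $X$ have the form $p+1$ with $p$ prime. In particular, almost no integer is the covering number of such a Lie ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In this paper, a \textit{Lie ring} is a Lie algebra over $\mathbb{Z}$, finite or infinite, and a subring is an additive subgroup that is closed under the bracket. A \textit{cover} of a Lie ring $L$ is a family of proper subrings with union $L$. The \textit{covering number} $\sigma(L)$ is the least size of a finite cover, and $\sigma(L)=\infty$ if there is no finite cover.

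For both groups and associative rings, the central question has been which integers occur as covering numbers. Tomkinson \cite{Tomkinson} showed that $7$ does not occur for groups, and Garonzi, Kappe, and Swartz \cite{GKS} conjectured that the integers that do occur have density zero. The usual approach, which goes back to Detomi and Lucchini \cite{DL}, is to pass to a smallest quotient with the same covering number.

\begin{Def}
A Lie ring $L \ne 0$ is \textit{$\sigma$-elementary} if $\sigma(L)<\sigma(L/I)$ whenever $I$ is a nonzero ideal of $L$. Taking $I=L$ shows that $\sigma(L)$ is then finite.
\end{Def}

Detomi and Lucchini conjectured that a nonabelian $\sigma$-elementary group has a unique minimal normal subgroup. For associative rings, Swartz and Werner \cite{SWfamily} found the $\sigma$-elementary rings of AGL-type. With this family in hand, they determined all covering numbers of associative rings and showed that there are $\Theta(X/\log X)$ of them up to $X$ \cite{SWrings}.

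We know of no corresponding results for Lie rings, where the main tools of the associative theory are unavailable. The reduction to finite rings uses Lewin's lemma \cite{Lewin} that a subring of finite index contains an ideal of finite index. This fails for Lie rings: for odd $p$, the union of the Zassenhaus algebras $W(1;n)$ over $\F_p$ is infinite and simple, and it has a subring of index $p$. There is also no Wedderburn--Malcev decomposition, a semisimple Lie algebra need not be a sum of simple ones, and simple Lie algebras occur in families with parameters. Nevertheless, the reduction itself survives.

\begin{thm}\label{thm:finite}
Let $M_1,\dots,M_n$ be an irredundant cover of a Lie ring $L$ by maximal subrings. Then $M_1\cap\dots\cap M_n$ contains an ideal $I$ such that $L/I$ is a finite Lie algebra over $\F_p$ for some prime $p$. Consequently, every Lie ring with a finite cover has the same covering number as one of its finite $\sigma$-elementary quotients.
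\end{thm}

Our other two theorems assume that $30L=L$. This holds for every finite Lie ring of order prime to $30$, and for every Lie algebra of characteristic $p\ge 7$. The next theorem contains the Lie form of the Detomi--Lucchini conjecture. Its third case is the counterpart of the rings of AGL-type.

\begin{thm}\label{thm:structure}
Let $L$ be a $\sigma$-elementary Lie ring with $30L=L$. Then $L$ is a finite Lie algebra over $\F_p$ with $p\ge7$, and one of the following holds.
\begin{enumerate}[(1)]
\item $L$ is abelian of order $p^2$, and $\sigma(L)=p+1$.
\item $L$ has a unique minimal ideal $N$, this ideal is nonabelian, and $|L:N|\le p$.
\item $L=V\rtimes H$, where $V$ is abelian and $H$ acts faithfully and irreducibly on $V$. We have $\sigma(L)=|V|+\tau$, where $\tau$ is the least number of proper subrings of $H$ that cover the elements of $H$ acting singularly on $V$. Moreover, either $|H|=p$ and $\tau=1$, or $H$ has a perfect ideal of index at most $p$ that is a central extension of a nonabelian chief factor of $H$.
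\end{enumerate}
\end{thm}

Let $\msE(X)$ be the set of integers $n\le X$ such that $n=\sigma(L)$ for some Lie ring $L$ with $30L=L$, and let $\pi(X)$ be the number of primes up to $X$. The following is our main theorem.

\begin{thm}\label{thm:main}
There is an absolute constant $\delta>0$ such that all but $O(X^{1-\delta})$ elements of $\msE(X)$ have the form $p+1$ with $p$ prime, and
\[ |\msE(X)|=\pi(X)+O(X^{1-\delta}). \]
In particular, these covering numbers have density zero.
\end{thm}

Exceptions do occur. The maximal subrings of $\mathfrak{sl}_2(\F_p)$ are its $p+1$ Borel subalgebras and its $p(p-1)/2$ nonsplit tori, and each contains an element that lies in no other. Hence
\begin{equation}\label{eq:sl2}
\sigma(\mathfrak{sl}_2(\F_p))=1+p(p+1)/2,
\end{equation}
and $\delta$ cannot exceed $1/2$. We do not prove Theorems \ref{thm:structure} and \ref{thm:main} in characteristics $2$, $3$, and $5$. In the first two the simple Lie algebras have not been classified, and in the third both the Melikian algebras and several of our estimates would need separate treatment.

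Here is the plan of the paper. Section \ref{sect:prelim} contains background material. In Section \ref{sect:finite} we prove Theorem \ref{thm:finite} and construct small covers of Lie rings of derivations; that section is valid in every characteristic. Section \ref{sect:simple} shows that many derivations of a simple Lie algebra normalize no proper subalgebra of small codimension. Theorem \ref{thm:structure} is proved in Section \ref{sect:structure}, and Theorem \ref{thm:main} in Section \ref{sect:count}.

\section{Frequently used results}\label{sect:prelim}

Covers lift from quotients, so $\sigma(L)\le\sigma(L/I)$. A vector space over $\F_p$ is not a union of $p$ proper subspaces, so $\sigma(L)\ge p+1$ for every Lie algebra over $\F_p$. Equality holds if $L$ is abelian of dimension at least $2$.

\begin{lem}\label{lem:trivial}
Let $L$ be a finite Lie algebra over $\F_p$ with $|L|>p$, and let $L_0$ be an ideal of index at most $p$. Then $\sigma(L)\le |L_0|+1$.
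\end{lem}
\begin{proof}
If $L_0=L$, use all the lines in $L$. Otherwise, use $L_0$ and the lines through the points of a nonzero coset of $L_0$.
\end{proof}

For a finite field $E$ of characteristic $p$, put $O_j=E[t_1,\dots,t_j]/(t_1^p,\dots,t_j^p)$, where $j\ge0$. We write $\mm$ for its maximal ideal and $\ev$ for reduction modulo $\mm$, both on $O_j$ and on its modules. The unique minimal ideal of $O_j$ is $\mm^{j(p-1)}$, and $s$ denotes an element spanning it. If $\mcD$ is a set of derivations of a ring $A$, then $A$ is \textit{$\mcD$-simple} if $A^2\ne0$ and the only $\mcD$-invariant ideals are $0$ and $A$.

\begin{thm}[Block \cite{Block}]\label{thm:Block}
A finite $\mcD$-simple Lie or associative ring is isomorphic to $S\otimes_E Z$, where $S$ is central simple over a finite field $E$ and $Z=O_j$ for some $j$. In the Lie case, its ideals are the spaces $S\otimes I$ with $I$ an ideal of $Z$, and its derivation algebra is $(\Der S\otimes Z)\rtimes\Der Z$.
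\end{thm}

An operator on an $O_j$-module $Y$ is \textit{compatible} with a derivation $y$ of $O_j$, and is also written $y$, if $y(av)=y(a)v+ay(v)$. Suppose that $O_j$ is $\mcD$-simple and that a finite module $Y$ has a compatible operator for each element of $\mcD$. Then the Fitting ideals of $Y$ are $\mcD$-invariant, so each is $0$ or $O_j$, and $Y$ is free. We use this without further comment.

For $y\in\Der O_j$, let $J(y)$ be the largest proper $y$-invariant ideal. Let $P_y$ be the monic $p$-polynomial over $E$ of least degree such that the derivation $P_y(y)$ preserves $\mm$, and write $\deg P_y=p^{k(y)}$. We call $y$ \textit{transitive} if $J(y)=0$.

\begin{lem}\label{lem:orbit}
Let $y\in\Der O_j$ and $k=k(y)$.
\begin{enumerate}[(1)]
\item $O_j/J(y)\cong O_k$, and the functionals $\ev y^i$ with $0\le i<p^k$ are a basis of $J(y)^\perp$.
\item Every polynomial in $y$ maps $\mm^{t+k(p-1)}$ into $\mm^t$. If $s'\in\mm^{k(p-1)}\setminus J(y)$, then $\ev y^is'$ is zero for $i<p^k-1$ and nonzero for $i=p^k-1$.
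\item Suppose that $y$ is transitive and acts compatibly on a finite module $Y$. Then $P_y(y)$ is $O_j$-linear on $Y$, and so induces an operator $\bar y$ on $Y/\mm Y$. The map $v\mapsto(\ev y^iv)_{i\ge0}$ identifies $y$ with the shift, and $Y$ with the space of all sequences in $Y/\mm Y$ on which $P_y(\mathrm{shift})$ agrees with $\bar y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The ideal $J(y)$ is the common kernel of all the $\ev y^i$. Since $\ev P_y(y)=0$, those with $i<p^k$ span $J(y)^\perp$. By Theorem \ref{thm:Block}, $O_j/J(y)\cong O_{k'}$ with $k'\le k$. The $k$ functionals $\ev y^{p^a}$ with $a<k$ are independent and vanish on $E+\mm^2+J(y)$, so $k'\ge k$.

(2) Writing $i<p^k$ in base $p$ expresses $y^i$ as a product of at most $k(p-1)$ derivations $y^{p^a}$, and of fewer if $i<p^k-1$. Each derivation maps $\mm^{t+1}$ into $\mm^t$. The claims follow from (1) and the fact that $E[y]$ is spanned by the $y^iP_y(y)^a$ with $i<p^k$.

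(3) On $O_j$ we have $\ev y^iP_y(y)=0$ for all $i$, so $P_y(y)=0$ there, and hence $P_y(y)$ is $O_j$-linear on $Y$. The kernel of the stated map is a $y$-invariant submodule of $\mm Y$. It is free and is killed by $s$, so it is zero. Both spaces have dimension $p^j\dim Y/\mm Y$.
\end{proof}

Part (2) will be combined with the following observation, which is proved by induction on $i$. If $\ev y^iz=0$ for all $i<n-1$, then
\begin{equation}\label{eq:perturb}
\ev(y+z)^i=\ev y^i \quad (i<n), \qquad \ev(y+z)^n=\ev y^n+\ev y^{n-1}z.
\end{equation}

The next lemma is standard in modular representation theory; compare \cite[Section 5.7]{SF}.

\begin{lem}\label{lem:induced}
Let $\mfg$ be a Lie algebra of operators on a finite-dimensional space $V$ of characteristic $p$. Let $\mfa$ be an abelian ideal, and let $V_\lambda$ be the common eigenspace belonging to $\lambda\in\mfa^*$. Suppose that $a_1,\dots,a_c\in\mfa$ and $y_1,\dots,y_c\in\mfg$ are such that $(\lambda([a_i,y_l]))$ is the identity matrix. Then the sum of the spaces $y_1^{\alpha_1}\cdots y_c^{\alpha_c}V_\lambda$ with $0\le\alpha_i<p$ has dimension $p^c\dim V_\lambda$. In particular, if a Heisenberg algebra of dimension $2c+1$ acts on $V\ne0$ with a central element acting invertibly, then $\dim V\ge p^c$.
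\end{lem}
\begin{proof}
In a nontrivial relation $\sum y^\alpha v_\alpha=0$, choose $\alpha$ of largest total degree with $v_\alpha\ne0$. Applying $\prod_i(a_i-\lambda(a_i))^{\alpha_i}$ gives $\alpha!\,v_\alpha=0$, a contradiction. For the last claim, extend scalars and take a maximal abelian ideal.
\end{proof}

Finally, we record a consequence of the formula for the minimum distance of generalized Reed--Muller codes.

\begin{lem}[{\cite{KLP}}]\label{lem:RM}
A polynomial of degree at most $d$ that is nonzero at some point of $\F_q^n$ is nonzero at a proportion at least $q^{-d/(q-1)}$ of the points.
\end{lem}

\section{Finite quotients and Lie rings of derivations}\label{sect:finite}

To prove Theorem \ref{thm:finite} we work in the dual of $L$, in the spirit of Guillemin's study of linearly compact Lie algebras \cite{Guillemin}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Neumann's lemma \cite{Neumann}, the members of an irredundant finite cover have finite index. In particular, they can be enlarged to maximal subrings, so the second assertion follows from the first. Each $M_i$ contains $pL$ for a prime $p$ dividing its index. The Chinese Remainder Theorem shows that the members belonging to some single prime already cover $L$. So we may assume that $L$ is an algebra over $\F_p$.

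Let $L_0=\bigcap M_i$, and let $\mcU=\bigcup\mcU_t$ be the enveloping algebra of $L$ with its usual filtration. In the coadjoint module $L^*$, put $P_i=\mcU M_i^\perp$ and $P=\sum P_i=\mcU L_0^\perp$. For a subalgebra $M$ of finite codimension, the spaces $\mcU_tM^\perp$ are $M$-invariant, and they are finite by the Poincar\'e--Birkhoff--Witt (PBW) theorem. Thus $M_i$ acts locally finitely on $P_i$. Also, the graded module associated to $P$ is finitely generated over the symmetric algebra of $L/L_0$, so $P$ is Noetherian. If $P$ is finite, we can take $I=P^\perp$.

Suppose that $P$ is infinite. Choose a submodule $P'$ that is maximal subject to $Q=P/P'$ being infinite. Call $i$ \textit{active} if $P_i\not\subseteq P'$; we may assume that $1$ is active. For active $i$, the image of $P_i$ has finite codimension in $Q$, so every element of $M_i$ acts locally finitely on $Q$. Let $T$ be the sum of the $M_i$ with $i$ active. We claim that $T=L$.

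Put $N=(P'\cap\mcU_1L_0^\perp)^\perp$. Then $N\subseteq M_i$ for inactive $i$, and $(M_1+N)^\perp=M_1^\perp\cap P'$. If $f$ lies in this last space, then $af\in P'\cap \mcU_1L_0^\perp$ for every $a\in L$. So $f$ vanishes on $[L,N]$, as well as on $[M_1,M_1]$. Hence $M_1+N$ is a subalgebra. It contains $M_1$ properly, because $M_1^\perp\not\subseteq P'$, and therefore $M_1+N=L$. Now choose $y\in M_1$ lying in no other $M_i$. The coset $y+N$ meets no inactive $M_i$, so it lies in $T$. Thus $N\subseteq T$, and $T=L$.

It follows that $L/L_0$ has a basis represented by elements $y_1,\dots,y_c$ that act locally finitely on $Q$. By the PBW theorem, $Q$ is the image of $\F_p[y_1]\cdots\F_p[y_c]L_0^\perp$. So $Q$ is finite, a contradiction.
\end{proof}

The following proposition will control the action of a $\sigma$-elementary Lie ring on the ring $Z$ in Block's theorem.

\begin{prop}\label{prop:der}
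Let $Z=O_j$, and let $K$ be a Lie subring of $\Der Z$ such that $Z$ is $K$-simple and $|K|>p$. Then $\sigma(K)<|Z|$.
\end{prop}
\begin{proof}
Let $\Omega^1=\bigoplus Z\,dt_i$, and let $C\subseteq\Omega^1$ be the $E$-span of $dZ$ and the forms $t_i^{p-1}dt_i$. Then $C$ consists of closed forms, $\dim_E dZ=p^j-1$, and $\dim_EC=p^j-1+j$. An element $y\in K$ acts on $C$ by $\eta\mapsto d(\eta(y))$. Its image lies in $dZ$, so its kernel has dimension at least $j$. Let $C^K$ be the space of forms killed by all of $K$.

Suppose that $\dim C^K<j$. Choose a subspace $C'$ of codimension $j-1$ in $C$ with $C'\cap C^K=0$. Every $y\in K$ kills a nonzero element of $C'$, and the annihilator in $K$ of such an element is a proper subring. Thus $\sigma(K)<|C'|=|Z|$.

Suppose instead that $\dim C^K\ge j$. If $\eta\in C^K\cap\mm\Omega^1$, then $\eta(\Der Z)$ is a proper $K$-invariant ideal, so $\eta=0$. By Nakayama's lemma, $C^K$ generates $\Omega^1$. For $\eta\in C^K$ and $y,y'\in K$, the functions $\eta(y)$ and $\eta(y')$ are constant, so $\eta([y,y'])=y(\eta(y'))-y'(\eta(y))=0$. Hence $K$ is abelian, and $\sigma(K)=p+1<p^p\le|Z|$.
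\end{proof}

\section{Subalgebras of simple Lie algebras}\label{sect:simple}

From now on, $p\ge7$. In this section, $S$ is a finite-dimensional central simple Lie algebra over $E=\F_q$, subalgebras are $E$-subalgebras, and
\[ \gamma=\dim_E(\Der S/S). \]
We call $S$ \textit{classical of rank $\ell$} if, over the algebraic closure, it is a Chevalley algebra of rank $\ell$ modulo its center. Exceptional root systems are included.

To describe the other simple algebras, fix positive integers $m$ and $n_1,\dots,n_m$, and put $\nu=\sum n_i$. Let $O\cong O_\nu$ be the divided power algebra with basis $x_1^{(\alpha_1)}\cdots x_m^{(\alpha_m)}$, where $0\le \alpha_i<p^{n_i}$. Let $W=\bigoplus_{i=1}^m O\partial_i$, and let $\Omega$ be the complex of differential forms in the $dx_i$ over $O$. For $u$ in the span of the $x_i^{(p^{n_i})}$, we have the complex $e^u\Omega$, in which $d(e^u\eta)=e^u(d\eta+du\wedge\eta)$.

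\begin{Def}
The simple algebras of \textit{Cartan type} are as follows.
\begin{itemize}
\item Type $\mathsf W$: $S=W$.
\item Type $\mathsf S$ ($m\ge3$): for a volume form $\omega\in e^u\Omega^m$, define $\delta\colon\bigwedge^2_OW\to W$ by $\iota_{\delta(\xi)}\omega=d(\iota_\xi\omega)$. Then $S$ is the image of $\delta$.
\item Type $\mathsf H$ ($m$ even): for a closed nondegenerate $\omega\in e^u\Omega^2$, define $\delta\colon O\to W$ by $\iota_{\delta(h)}\omega=d(e^uh)$. Then $S=[\delta(O),\delta(O)]$.
\item Type $\mathsf K$ ($m\ge3$ odd): for a contact form $\omega\in\Omega^1$, let $\delta(h)$ be the element of $W$ that preserves $O\omega$ and satisfies $\omega(\delta(h))=h$. Then $S=[\delta(O),\delta(O)]$.
\end{itemize}
\end{Def}

We need the Block--Wilson--Strade--Premet classification, together with known properties of the algebras that appear in it.

\begin{thm}\label{thm:class}
The algebra $S$ is classical or of Cartan type.
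\begin{enumerate}[(1)]
\item The number of classical algebras over $E$ of a given rank is bounded by an absolute constant. They have $\gamma=0$, except for the forms of $\mathfrak{psl}_{\ell+1}$ with $p\mid\ell+1$, which have $\gamma=1$.
\item For Cartan type, $OS=W$ and $\dim S\ge\max\{p,p^\nu-2\}$. In types $\mathsf H$ and $\mathsf K$, the algebra $S$ has codimension at most $1$ in $\delta(O)$.
\item For Cartan type, $\Der S$ may be identified with the subalgebra of $\Der O$ spanned by the iterated $p$th powers of elements of $S$ and by $S^+$. Here $S^+$ is $W$ in type $\mathsf W$, the stabilizer in $W$ of $E\omega$ in types $\mathsf S$ and $\mathsf H$, and the stabilizer of $O\omega$ in type $\mathsf K$. We have $\gamma\le\nu+2$ in type $\mathsf H$, and $\gamma\le\nu+1$ otherwise.
\item For fixed $p$ and $\nu$, the number of algebras of Cartan type over $E$, other than those of type $\mathsf H$ with $m\ge4$, is bounded independently of $E$.
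\end{enumerate}
\end{thm}

Over the algebraic closure, see \cite[Sections 3 and 4]{PS}, \cite[Chapters 4, 6, and 7]{Strade}, and \cite{Seligman}. The passage to $E$ is an application of the Lang--Steinberg theorem. Isomorphisms between algebras of Cartan type are induced by the connected group of divided power automorphisms of $O$, and they respect $\omega$ up to a factor, so $\omega$ can be taken over $E$. Also, the number of $E$-forms of an algebra is at most the number of components of its automorphism group. For a treatment over general fields, see \cite{SkryabinFields}.

We also need a count that is uniform in $\nu$. The proof is the algebraic version of Moser's method, which Skryabin \cite{SkryabinForms} uses to obtain exact normal forms.

\begin{lem}\label{lem:forms}
For given $m$ and $n_1,\dots,n_m$, there are at most $q^{m^2}$ algebras over $\F_q$ of each of the types $\mathsf S$ and $\mathsf H$, and at most $q^{m(\nu+1)}$ of type $\mathsf K$, up to isomorphism.
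\end{lem}
\begin{proof}
For $Y\in\mm^2W$, the substitution $x_i\mapsto x_i+Y(x_i)$ is an automorphism of $O$ that normalizes $W$ and preserves each $e^u\Omega$ \cite[Section 1]{SkryabinForms}.

In types $\mathsf S$ and $\mathsf H$, let $\omega$ be a $k$-form, and grade $\Omega^k$ by the degree of the coefficients. Fix $u$ and the constant term $\omega_0$ of $e^{-u}\omega$. If two choices of $e^{-u}\omega$ agree in degrees below $t\ge1$, then the degree $t$ part $\eta$ of their difference is closed. Suppose that $\eta$ is exact. Then it has a primitive with coefficients in $\mm^2$, because $x_i^{(p^a)}dx_l+x_lx_i^{(p^a-1)}dx_i$ is exact. So $\eta=d(\iota_Y\omega_0)$ for a homogeneous $Y\in\mm^2W$, and the corresponding substitution makes the two forms agree in degree $t$ also. Thus, for fixed $u$ and $\omega_0$, there are at most $|H^k(\Omega)|=q^{\binom mk}$ classes. The total is at most $q^{m+2\binom mk}\le q^{m^2}$.

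In type $\mathsf K$, suppose that $\omega'-\omega\in\mm^t\Omega^1$ with $t\ge2$. Write $\omega'-\omega=\iota_Yd\omega+c\omega$, where $Y\in\mm^tW$, $\omega(Y)=0$, and $c\in\mm^t$. Substitution followed by multiplication by $1+c$ takes $\omega$ to a form congruent to $\omega'$ modulo $\mm^{2t-1}\Omega^1$. By iteration, the algebra depends only on the class of $\omega$ in $\Omega^1/\mm^2\Omega^1$, which has dimension $m(\nu+1)$.
\end{proof}

The \textit{rank} of a functional $f$ on a Lie algebra is the rank of the alternating form $f([\,\cdot\,,\cdot\,])$. If $f$ vanishes on a subalgebra of codimension $c$, then that subalgebra is isotropic, so $f$ has rank at most $2c$.

The next lemma lets us treat the four Cartan types together. Recovering products of functions from brackets, as in its first part, is a familiar device in the theory of Lie algebras of vector fields; see \cite{Grabowski}. We make $\Hom_E(O,S)$ an $O$-module by $(c\theta)(a)=\theta(ca)$, and a $\Der S$-module by $(g\theta)(a)=[g,\theta(a)]-\theta(ga)$. Bivectors are viewed as biderivations of $O$.

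\begin{lem}\label{lem:Cartan}
Let $S$ be of Cartan type.
\begin{enumerate}[(1)]
\item There is a $\Der S$-invariant $O$-submodule $\Theta$ of $\Hom_E(O,S)$, generated by at most $\nu^2$ maps $\theta_i$, such that $\sum\theta_i(O)=S$ and some $\theta_i(s)\ne0$. If $f\in S^*$ has rank $R$, then each form $(a,b)\mapsto f(\theta_i(ab))$ has rank at most $3R+4$.
\item If $m\ge2$, there is a $\Der S$-invariant $O$-submodule $\mcB$ of $\bigwedge^2_OW$ with the following properties. The derivations $\Lambda(a,\cdot)$, for $\Lambda\in\mcB$ and $a\in O$, generate $W$ as a Lie algebra. Some $\Lambda\in\mcB$ has rank $2\lfloor m/2\rfloor$ modulo $\mm$. For each $\Lambda\in\mcB$ there is $Y_\Lambda\in W$ such that
\[ \delta_\Lambda(h):=\Lambda(h,\cdot)+hY_\Lambda\in S+\mm^{\nu(p-1)-1}\Der O\quad\text{for all } h\in O. \]
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{thm:class}(3), invariance need only be checked for $S^+$. Once $\Theta$ is nonzero and invariant, $\sum\theta_i(O)$ is a nonzero ideal of $S$, and so equals $S$.

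In type $\mathsf W$, let $\Theta$ consist of the maps $a\mapsto aY$ with $Y\in W$. The rank bound follows from
\[ -2ab\,\partial_i=[x_ia\partial_i,b\partial_i]-[a\partial_i,x_ib\partial_i]. \]
Take $\mcB=\bigwedge^2W$ and $Y_\Lambda=0$.

In type $\mathsf S$, the map $\delta$ is $S^+$-equivariant. Let $\Theta$ consist of the maps $a\mapsto\delta(a\xi)$. We have $[Y,Y']=\pm\delta(Y\wedge Y')$ for $Y,Y'\in S$, and $\delta(h\xi)=h\delta(\xi)\pm\xi(h,\cdot)$. The second identity gives $\delta(s\,\partial_i\wedge\partial_l)\ne0$, and it proves (2) with $\mcB=\bigwedge^2W$. Choose $k\notin\{i,l\}$, and put $\xi=a\,\partial_k\wedge\partial_i$ and $\xi'=b\,\partial_k\wedge\partial_l$. The two identities yield
\[ \pm2\delta(ab\,\partial_i\wedge\partial_l)=[\delta(x_k^2\xi),\delta(\xi')]-2[\delta(x_k\xi),\delta(x_k\xi')]+[\delta(\xi),\delta(x_k^2\xi')], \]
which proves the rank bound.

In types $\mathsf H$ and $\mathsf K$, we have $\delta(h)=\Lambda(h,\cdot)+hY$, where $Y=\delta(1)$ and $\Lambda$ is a bivector of rank $2\lfloor m/2\rfloor$ modulo $\mm$. Moreover,
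\[ [\delta(a),\delta(b)]=\delta\big(\Lambda(a,b)+aY(b)-bY(a)\big). \]
For $c\in O$, put $\theta_c(a)=\delta(\Lambda(c,a)-2aY(c))$. Then
\[ \theta_c(ab)=[\delta(ca),\delta(b)]-[\delta(a),\delta(cb)]. \]
The form $f([\,\cdot\,,\cdot\,])$ has rank at most $R+2$ on $\delta(O)$, so the rank bound holds for $\theta_c$. Since $\theta_{cc'}=c'\theta_c+c\theta_{c'}$, the module $\Theta$ generated by the $\theta_c$ needs only $\nu$ of them. If $\Lambda(c,\cdot)\notin\mm W$, then $\theta_c(s)\ne0$, because $\Lambda(c,s)\in\mm\setminus Es$ and $\delta$ is injective on $\mm$.

For $g\in S^+$ there is $e_g\in O$ with $[g,\delta(h)]=\delta(g(h)+e_gh)$ for all $h$. It follows that $g\theta_c=\theta_{g(c)}+2e_g\theta_c$ and $g\Lambda=e_g\Lambda$, so $\Theta$ and $\mcB=O\Lambda$ are invariant. The derivations arising from $\mcB$ span $W$ in type $\mathsf H$. In type $\mathsf K$ they span $\ker\omega$, which generates $W$. Finally, if $S\ne\delta(O)$, then the largest ideal of $O$ inside the hyperplane $\delta^{-1}(S)$ is $S$-invariant, and hence zero. So $\delta(O)=S+E\delta(s)$ in all cases, and we may take $\delta_{c\Lambda}(h)=\delta(ch)$.
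\end{proof}

For Cartan type, put
\[ \kappa=\max\{\lfloor m/2\rfloor,\lceil\nu/(m+1)\rceil\}, \]
so that $m\le2\kappa+1$ and $\nu\le(m+1)\kappa\le2\kappa^2+2\kappa$. We attach three numbers to $S$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & r & b & \beta\\ \hline
\text{classical of rank }\ell & \ell & \ell & \ell\\
\text{Cartan type, }\nu=1 & (p-4)/6 & (p-4)/6 & (p-5)/6\\
\text{Cartan type, }\nu\ge2 & (p^\nu-4)/6 & 6p^\kappa/7 & 4p^\kappa/5
\end{array}
\]
They satisfy
\begin{equation}\label{eq:numbers}
\gamma<\beta\le b\le r, \qquad\text{and}\qquad \gamma+2\le r \ \text{ if } \gamma\ge1.
\end{equation}
This is clear in the first two rows, since the Witt algebra ($\nu=1$) has $\gamma=0$. In the third row, $\kappa\le\nu-1$ gives $b\le r$, and $r\ge\nu+4\ge\gamma+2$. If $\kappa\ge2$, then $\gamma\le2\kappa^2+2\kappa+2<\beta$. If $\kappa=1$, then $\nu\le3$ in type $\mathsf H$ and $\nu\le4$ otherwise, so $\gamma\le5<\beta$.

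\begin{prop}\label{prop:simple}
\begin{enumerate}[(1)]
\item There is a nonzero $z_0\in S$ such that every $f\in S^*$ with $f(z_0)\ne0$ has rank at least $2r$. If $S$ is classical, every nonzero element has this property.
\item Call $w\in\Der S$ \emph{good} if every proper $w$-invariant subalgebra of $S$ has codimension at least $b$. In each coset of $S$ in $\Der S$, the proportion of good elements is at least $q^{\beta-b}$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $S$ is classical, and extend scalars to the algebraic closure. The functionals of rank at most $R$ form a closed invariant cone in the irreducible module $S^*$ for the corresponding algebraic group. If this cone is nonzero, Borel's fixed point theorem shows that it contains the weight vector dual to $e_\vartheta$, where $\vartheta$ is the highest root. There are $2h^\vee-4$ positive roots $\alpha$ for which $\vartheta-\alpha$ is a root, where $h^\vee\ge\ell+1$ is the dual Coxeter number. So this functional has rank $2h^\vee-2\ge2\ell$. This proves (1), and it shows that every $w$ is good.

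Now let $S$ be of Cartan type. If $f(\theta_i(s))\ne0$, then the form $f(\theta_i(ab))$ is nondegenerate on $O$, so $f$ has rank at least $(p^\nu-4)/3=2r$. This proves (1). We prove (2) in three steps.

\textit{Step 1: if $k(w)\ge\kappa$, then $w$ is good.} Let $U$ be a proper $w$-invariant subalgebra. We may assume that its codimension is less than $r$, so that every $\theta_i(s)$ lies in $U$. The set of $a\in O$ with $\theta(a)\in U$ for all $\theta\in\Theta$ is then a nonzero proper ideal, and it is invariant under $\mfg=U+Ew$. Let $J\ne0$ be the largest proper $\mfg$-invariant ideal. By Theorem \ref{thm:Block}, $O/J\cong O_k$ with $k<\nu$, and $k\ge\kappa$ because $J\subseteq J(w)$. For any $g\in J$, the subalgebra $U$ lies in the kernel of the map
\[ S\to O/J,\qquad z\mapsto z(g)+J. \]
So it suffices to find $g$ for which the cokernel has dimension at most $p^{k-1}$.

If $m=1$, the ideal $J+O\partial_1(J)$ is $\mfg$-invariant and larger than $J$. So $\partial_1(g)$ is a unit for some $g\in J$, and the map is onto. If $m\ge2$, the ideal $J+\mcB(J,O)$ is $\mfg$-invariant. It is larger than $J$, since otherwise $J$ would be $W$-invariant. So $\Lambda(g,t)$ is a unit for some $\Lambda\in\mcB$, $g\in J$, and $t\in O$. Define $T(h)=\delta_\Lambda(h)(g)$. Since $k<\nu$, we have $\mm^{\nu(p-1)-1}\subseteq J$, and therefore the image of our map contains $(T(O)+J)/J$.

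The identity $T(th)-tT(h)=\Lambda(t,g)h$ shows that the operator $a=\Lambda(g,t)^{-1}T^*$ on $O^*$ satisfies $[a,t]=1$. Put $K=J^\perp\cap\ker T^*$. By Lemma \ref{lem:induced}, the space $\sum_{i<p}t^iK$ has dimension $p\dim K$. It lies in $J^\perp$, so $\dim K\le p^{k-1}$, as required.

\textit{Step 2: each coset contains an element with $k(w)\ge\kappa$.} Choose $w$ in the coset with $k=k(w)$ maximal. The elements of $Ew+S$ that preserve $\mm$ form a subalgebra of codimension at most $m+1$, and $\ev z=0$ for each such element $z$. Choose $w_0,\dots,w_m\in w+S$ spanning the quotient space. Since $O$ is $S$-simple, the PBW theorem gives $O^*=\ev E[w_0]\cdots E[w_m]$. By Lemma \ref{lem:orbit}(2), all these functionals vanish on $\mm^{(m+1)k(p-1)+1}$. Hence $\nu\le(m+1)k$.

Suppose that $k<\lfloor m/2\rfloor$, and put $J=J(w)$. Take $\Lambda\in\mcB$ of rank $2\lfloor m/2\rfloor$ modulo $\mm$. The image of $J$ in $\mm/\mm^2$ has codimension $k$, so it is not isotropic for $\ev\Lambda$. Thus $\Lambda(g,g')$ is a unit for some $g,g'\in J$. Take $s'\in\mm^{k(p-1)}\setminus J$. As $k<\nu$, there is $z\in S$ such that
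\[ z(h)\equiv\delta_\Lambda(s'g)(h)\equiv s'\Lambda(g,h)\pmod J\quad\text{for all }h\in O. \]
By Lemma \ref{lem:orbit}(2) and \eqref{eq:perturb}, we have $\ev(w+z)^i=\ev w^i$ for $i<p^k$, while $\ev(w+z)^{p^k}$ does not vanish at $g'\in J$. These $p^k+1$ functionals are independent, so $k(w+z)>k$. This contradicts the choice of $w$.

\textit{Step 3.} Let $t_1,\dots,t_\nu$ generate $\mm$. We have $k(w)\ge\kappa$ precisely when the matrix $(\ev w^{p^a}t_i)$, with $0\le a<\kappa$, has a nonzero $\kappa\times\kappa$ minor. Each minor is a polynomial in $w$ of degree at most $d=(p^\kappa-1)/(p-1)$. Now $d/(q-1)$ is at most $p^\kappa/36$, and it is at most $1/6$ if $\nu=1$. In both cases it is at most $b-\beta$, so Steps 1 and 2 and Lemma \ref{lem:RM} complete the proof.
\end{proof}

\section{The structure of $\sigma$-elementary Lie rings}\label{sect:structure}

In the next three results, $N=S\otimes_EZ$, where $S$ is as in Section \ref{sect:simple} and $Z=O_j$. A derivation $y$ of $N$ is called transitive if it is transitive on $Z$. In that case, Lemma \ref{lem:orbit}(3) provides a derivation $\bar y$ of $S=N/\mm N$.

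\begin{lem}\label{lem:fiber}
Let $y\in\Der N$ be transitive, and scale $s$ so that $\ev y^{p^j-1}s=1$. For $z\in S$, replacing $y$ by $y+\ad(z\otimes s)$ replaces $\bar y$ by $\bar y+\ad z$. Up to automorphisms of $N$ and the addition of inner derivations, $N$ has at most $q^{j+\gamma}$ transitive derivations.
\end{lem}
\begin{proof}
By Lemma \ref{lem:orbit}(2) and the Leibniz rule, for $v\in N$ the element $\ev y^i(sv)$ is $0$ if $i<p^j-1$ and is $\ev v$ if $i=p^j-1$. The first claim now follows from \eqref{eq:perturb}. By Lemma \ref{lem:orbit}(3), the pair $(N,y)$ is determined up to isomorphism by $P_y$ and $\bar y$, since the Leibniz rule gives the bracket of two sequences. There are at most $q^j$ choices for $P_y$, and $q^\gamma$ choices for $\bar y$ modulo inner derivations.
\end{proof}

Subrings of $N$ need not be $E$-subspaces. The following lemma deals with this.

\begin{lem}\label{lem:index}
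Let $z\in S$, and suppose that every element of $S^*$ that is nonzero at $z$ has rank at least $2c$. Then every subring $U$ of $N$ with $|N:U|<|Z|^c$ contains $Ez\otimes s$. The hypothesis always holds with $c=1$.
\end{lem}
\begin{proof}
Choose an $\F_p$-linear map $\lambda\colon Z\to\F_p$ that is nonzero on $Es$. The form $\lambda(aa')$ on $Z$ is nondegenerate, so every $\F_p$-linear functional $f$ on $N$ equals $\lambda F$ for a $Z$-linear map $F\colon N\to Z$. Suppose that $f$ vanishes on $U$ but not on $Ez\otimes s$. Then the reduction $\bar F\in S^*$ is nonzero at $z$. So $\bar F([\,\cdot\,,\cdot\,])$ is nondegenerate on a subspace $S_1$ of dimension at least $2c$, and $f([\,\cdot\,,\cdot\,])$ is nondegenerate on $S_1\otimes Z$. Since $U$ is isotropic, $|N:U|\ge|Z|^c$, a contradiction. The last claim holds because $S$ is perfect.
\end{proof}

\begin{prop}\label{prop:coset}
Let $N$ be an ideal of a Lie ring $L$, and let $y\in L$ induce a transitive derivation of $N$. At least $|Z|^\beta$ subrings not containing $N$ are needed to cover $y+N$.
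\end{prop}
\begin{proof}
Split $y+N$ into cosets of $S\otimes s$. By Lemma \ref{lem:fiber} and Proposition \ref{prop:simple}, the derivation $\bar w$ is good for a proportion at least $q^{\beta-b}$ of the elements $w\in y+N$. Let $M$ be a subring that contains such a $w$ but does not contain $N$, and put $U=M\cap N$. Then $M$ contains exactly $|U|$ elements of $y+N$. Since $q^{\beta-b}|Z|^b\ge|Z|^\beta$, it suffices to show that $|N:U|\ge|Z|^b$.

We may assume that $|N:U|<|Z|^r$. By Lemma \ref{lem:index}, the largest $Z$-submodule of $U$ contains $z_0\otimes s$, so it is nonzero. It is invariant under $w$ and under $ZU$. As $N$ has no proper nonzero $w$-invariant ideal, $ZU\ne N$. By Nakayama's lemma, $U_0=\ev(ZU)$ is a proper subalgebra of $S$. It is $\bar w$-invariant, so its codimension is at least $b$. The bijection $N\to S^{p^j}$ given by $v\mapsto(\ev w^iv)_{i<p^j}$ takes $ZU$ into $U_0^{p^j}$. Hence $|N:U|\ge|Z|^b$.
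\end{proof}

For the rest of this section, $L$ is a finite $\sigma$-elementary Lie algebra over $\F_p$, and $\mcC$ is a cover of $L$ by $\sigma(L)$ maximal subrings. For a nonzero ideal $I$, let $\mcC_I$ be the set of members of $\mcC$ that do not contain $I$. The other members do not cover $L$, so they miss an entire coset of $I$, which must be covered by $\mcC_I$. In particular, $|\mcC_I|\ge2$. Moreover, if $L_1$ is a proper subring containing $I$, then such a coset can be found outside $L_1$. Otherwise, replacing $\mcC_I$ by $L_1$ would give a smaller cover.

\begin{prop}\label{prop:nonabelian}
If $L$ has a nonabelian minimal ideal $N$, then $C_L(N)=0$ and $|L:N|\le p$.
\end{prop}
\begin{proof}
Write $N=S\otimes Z$ by Theorem \ref{thm:Block}, and let $M\in\mcC_N$, so that $M+N=L$. If $|L:M|<|Z|$, then $M$ contains the ideal $S\otimes s$ of $N$ by Lemma \ref{lem:index}. The $M$-module that it generates is then an ideal of $L$ inside $M\cap N$, which is impossible. Hence $\sigma(L)\ge|\mcC_N|\ge|Z|$. By Proposition \ref{prop:der}, the kernel $L_0$ of the action of $L$ on $Z$ has index at most $p$.

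It follows that $\mcC_N$ covers a coset $y+N$ with $y$ transitive. By Proposition \ref{prop:coset} and \eqref{eq:numbers}, $\sigma(L)\ge|Z|^\gamma+1$. Put $C=C_L(N)$ and $L_1=N+C$. Then $|L_0:L_1|\le|Z|^\gamma$. If $|L:L_1|>p$, Lemma \ref{lem:trivial} gives $\sigma(L/L_1)\le\sigma(L)$, a contradiction. So $|L:L_1|\le p$.

Suppose that $C\ne0$. Choose $y$ such that $L=L_1+\F_py$ and $\mcC_N$ covers $y+N$. If $M\in\mcC_N$ does not contain $C$, then $M+C=L$, so $M\cap N$ is an ideal and is therefore zero. Such an $M$ contains just one point of $y+N$; replace it by the line through that point. The images in $L/C$ of the resulting subrings are proper. Together with $L_1/C$, if $L_1\ne L$, they cover $L/C$. Thus $|\mcC|<\sigma(L/C)\le|\mcC_N|+1$, which forces $\mcC=\mcC_N$.

Every member of $\mcC_C$ is now a complement to $N$, and so has index $|N|$. These members cover a coset of $C$, so there are at least $|N|$ of them. Since $|N|$ subgroups of index $|N|$ cannot cover $L$, we obtain $\sigma(L)\ge|N|+1\ge\sigma(L/C)$, by Lemma \ref{lem:trivial}. This is a contradiction.
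\end{proof}

The cover in the next proof, by complements and centralizers, is the one used for groups in \cite[Proposition 10]{DL} and for rings of AGL-type in \cite[Section 3]{SWfamily}.

\begin{prop}\label{prop:abelian}
Suppose that every minimal ideal of $L$ is abelian, and that $L$ is not abelian of order $p^2$. Then $L=V\rtimes H$ with $H$ faithful and irreducible on $V$, and $\sigma(L)=|V|+\tau$ with $\tau$ as in Theorem \ref{thm:structure}. If $E=\End_H(V)$, then $1\le\tau\le(|V|-1)/(|E|-1)$.
\end{prop}
\begin{proof}
Let $V$ be any minimal ideal. The members of $\mcC_V$ are complements to $V$. If $V$ were central, they would be ideals of index $p$. Then $L$ would have an abelian quotient of order $p^2$, and so would equal that quotient. Thus $V$ is not central.

Fix a complement $H$. The $|V|$ complements $H_v=\{h+[v,h]:h\in H\}$ are distinct, and they cover $h+V$ exactly when $h$ is nonsingular on $V$. The singular elements of $H$ are covered by the proper subrings $C_H(v)$, with $v\ne0$ taken up to multiplication by $E^\times$. This gives the bound on $\tau$, and $\sigma(L)\le|V|+\tau<2|V|$.

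Every complement to $V$ lies in $\mcC$, since otherwise $\mcC$ would induce a cover of a copy of $L/V$. The number of complements is $|Z^1(H,V)|$, which is a multiple of $|V|$, so the $H_v$ are the only ones. The remaining members of $\mcC$ contain $V$ and must cover the singular elements of $H$. Hence $\sigma(L)=|V|+\tau$.

If $C_H(V)\ne0$, it contains a minimal ideal $V'$ of $L$, and $V'$ lies in every $H_v$. Applying the above to both ideals gives $|V|+|V'|\le\sigma(L)<2\min\{|V|,|V'|\}$, which is absurd.
\end{proof}

We keep this notation and regard $H$ as a subring of $\End_E(V)$. The analysis below is modeled on the usual Clifford-theoretic reduction for linear groups.

\begin{prop}\label{prop:linear}
Suppose that $|H|>p$. Let $Z$ be maximal among the commutative associative $E$-subalgebras of $\End_E(V)$ that contain $1$ and are normalized by $H$. Then the following hold.
\begin{enumerate}[(1)]
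\item $Z\cong O_j$ for some $j$, and $Z$ is $H$-simple.
\item $H=A_1+\F_py$ for some $y$, where $A_1$ is a perfect ideal that centralizes $Z$, and $N=A_1/(A_1\cap Z)$ is a nonabelian chief factor of $H$.
\item $A_1$ generates $\End_Z(V)$ as an associative $Z$-algebra.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\sigma(H)>\sigma(L)\ge|V|+1$. So Lemma \ref{lem:trivial} gives:
\begin{itemize}
\item[$(\dagger)$] if a quotient of $H$ has an ideal of index at most $p$ and of order at most $|V|$, then that quotient has order at most $p$.
\end{itemize}
A nonzero $H$-invariant ideal $I$ of $Z$ satisfies $IV=V$, so $I=Z$ by Nakayama's lemma. Theorem \ref{thm:Block} now gives (1); the coefficient field commutes with $H$, and so it is $E$. Hence $V\cong Z^k$ for some $k$. By Proposition \ref{prop:der}, $H_0=C_H(Z)$ has index at most $p$ in $H$. Put $C=H\cap Z$. By $(\dagger)$, $H_0\ne C$, so we can choose a minimal ideal $A/C$ of $H/C$ with $A\subseteq H_0$.

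Suppose that $A/C$ is abelian. The Lie ring $B=Z+ZA$ satisfies $[B,B]\subseteq Z$, and its center is $Z$ by the maximality of $Z$. The commutator is therefore a perfect alternating pairing on the free $Z$-module $B/Z$, whose rank is $2t>0$, say. Lemma \ref{lem:induced}, applied to $V/\mm V$, gives $k\ge p^t\ge2t(2t+1)$. Now $H_0/C_{H_0}(A)$ embeds in $\Hom_Z(B/Z,B)$, which has order $|Z|^{2t(2t+1)}\le|V|$. As $A$ is nonabelian, $|H:C_H(A)|>p$. This contradicts $(\dagger)$.

Thus $N=A/C$ is nonabelian, $A_1=[A,A]$ is perfect, and $A=A_1+C$. Let $B$ now be the associative $Z$-algebra generated by $A$, and let $I$ be a minimal nonzero $H$-invariant ideal of $B$. If $J$ is a nonzero $H$-invariant ideal of the ring $I$, then $IV=JV=V$, so $IJI\ne0$ and $J=I$. By Theorem \ref{thm:Block}, $I$ has an identity, which must be $1$ because $IV=V$. So $B=I$ is a matrix ring over its center. By the maximality of $Z$, we have $B\cong M_{k_1}(Z)$ for some $k_1$.

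Suppose that there were a second choice $A'$ for $A$, generating $M_{k_2}(Z)$, where without loss of generality $k_1\le k_2$. Then $[A,A']\subseteq C$, and since $N$ is perfect, $A$ and $A'$ commute. So $k_1^2\le k_1k_2\le k$. The quotient $H_0/C_{H_0}(A)$ embeds in $\Der_ZB\cong B/Z$, whose order is less than $|V|$. This again contradicts $(\dagger)$. Hence $A$ is unique, and so $H_0/C$ acts faithfully on $N$.

Write $N=S\otimes Z_1$ by Theorem \ref{thm:Block}. Let $s_1$ span the minimal ideal of $Z_1$, and lift $z_0\otimes s_1$ to $a\in A$. Since $a\notin Z$ and $V$ is free, there is $v\in V$ with $av\notin Zv$. The stabilizer of $Zv$ in $A$ contains $C$, omits $a$, and has index at most $|V|$. By Lemma \ref{lem:index}, both $|Z_1|$ and $|Z_1|^r$ are at most $|V|$. By Proposition \ref{prop:der}, the kernel $H_1$ of $H$ on $Z_1$ has index at most $p$. Also $|H_0\cap H_1:A|\le|Z_1|^\gamma$. So $|H:A|\le p^2|Z_1|^\gamma$, which is at most $|V|$ by \eqref{eq:numbers} if $\gamma\ge1$, and trivially if $\gamma=0$. By $(\dagger)$, $|H:A|\le p$. Since $|A:A_1|\le|C|\le|V|$, a second application gives $|H:A_1|\le p$. This proves (2).

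The element $y$ is transitive on $Z$, and $w=P_y(y)\in\End_Z(V)$ induces a $Z$-linear derivation of $B$, which is inner. So $w=w'+w''$, with $w'\in B$ and $w''$ in the centralizer of $B$. Since $[y,w]=0$, the element $[y,w'']$ lies in both $B$ and its centralizer, and hence in $Z$. Thus $Z[w'']$ is commutative and is normalized by $H$, so $w\in B$. Consequently, the associative $E$-algebra generated by $H$ lies in $\sum_{i<p^j}By^i$. By the density theorem, this algebra is $\End_E(V)$. Comparing dimensions gives $k\le k_1$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Theorem \ref{thm:finite}, $L$ is a finite algebra over some $\F_p$, and $p\ge7$ because $30L=L$. Apply Propositions \ref{prop:nonabelian}, \ref{prop:abelian}, and \ref{prop:linear}. If $|H|=p$, the only singular element of $H$ is $0$, so $\tau=1$.
\end{proof}

\section{Counting covering numbers}\label{sect:count}

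To count the Lie rings in Theorem \ref{thm:structure}(3), we need to count representations. A \textit{projective representation} of a Lie algebra $N$ is a homomorphism $\rho\colon N\to\mathfrak{pgl}(V_0)$, taken up to conjugacy. If $N$ is perfect, then an operator that commutes with the lifts of $\rho(N)$ up to scalars commutes with them exactly, because the scalars define a character of $N$. In particular, for perfect $N$, an absolutely irreducible projective representation is determined by its extension to any larger field.

Given $D\ge2$, we call a quantity \textit{small} if it is at most $(\log_22D)^C$ for an absolute constant $C$.

\begin{lem}\label{lem:reps}
Let $S$ be central simple over a finite field $F$ of characteristic $p\ge7$, and suppose that $N=S\otimes O_j$ has dimension at most $D^2$. The number of absolutely irreducible projective representations of $N$ over $F$ of dimension at most $D$ is at most $|F|^e$, where $e$ is small. If $S$ is classical, $j=0$, and $p>D$, the number is at most $D^4$.
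\end{lem}
\begin{proof}
Let $\rho$ be such a representation, on the space $V_0$.

\textit{Case 1: $S$ is classical, and either $p^{\ell-1}>D$, or $j=0$ and $p>D$.} We work over the algebraic closure, and show first that $\rho$ factors through $S$. Suppose not. Then $p^{\ell-1}>D$, and $\rho(N)$ has an abelian minimal ideal $\mfa$ on which $N$ acts through the adjoint representation of $S$. Let $\hat\mfa$ be its preimage in $\mathfrak{gl}(V_0)$. The commutator form on $\mfa$ is zero or nondegenerate. Since $\dim S\ge2\ell$, Lemma \ref{lem:induced} shows that it is zero.

Let $v$ be a common eigenvector of $\hat\mfa$, with character $\lambda$. By Lemma \ref{lem:induced}, the pairing $\lambda([\,\cdot\,,\cdot\,])$ between $N$ and $\mfa$ has rank less than $\ell$. Its left kernel is a subalgebra of codimension less than $\ell$, so it maps onto $S$, by the rank bound in the proof of Proposition \ref{prop:simple}. Its right kernel is nonzero and is invariant under the left kernel, so it is all of $\mfa$. Thus $\ker\lambda$ is an $N$-invariant subspace of $\hat\mfa$ that kills $v$, and hence kills $V_0$. So $\hat\mfa$ consists of scalars, a contradiction.

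The universal central extension of $S$ is the simply connected Chevalley algebra $\mfg$ \cite{vdK}, so $V_0$ is an irreducible $\mfg$-module. The conjugates of $e_\vartheta$ span $\mfg$. If the $p$-character of $V_0$ is nonzero, we may therefore assume that $e_\vartheta$ acts invertibly. Now $e_\vartheta$ is the center of a Heisenberg subalgebra of dimension $2h^\vee-3$, and it spans an ideal in a nonabelian subalgebra of dimension $2$. Lemma \ref{lem:induced} gives $\dim V_0\ge\max\{p^{\ell-1},p\}>D$. So $V_0$ is restricted. By Guralnick, Larsen, and Tiep \cite{GLT}, there are at most $D^4$ restricted irreducible modules of dimension at most $D$.

\textit{Case 2: all other algebras.} Here $j$ and $\gamma$ are small. Either $S$ is classical and $\dim S$ is small, or $S$ is of Cartan type and $\nu$ is small. We say that there are \textit{few} objects of some kind if their number is at most $|F|^e$ with $e$ small.

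There are few functionals $f$ on $S$ of small rank. This is clear for classical $S$. For Cartan type, $f$ is determined by the maps $f\theta_i$ of Lemma \ref{lem:Cartan}. Each of these factors through a quotient algebra of $O$ of small dimension, so it is specified by $\nu$ matrices, a vector, and a covector, all of small size. The same holds for a functional $f$ on $N$ of small rank $R$. Indeed, the radical of its form is an $O_j$-submodule of codimension $R$, so it contains $IN$ for an ideal $I$ of codimension at most $R^2$. There are few such $I$. Moreover, $f$ vanishes on $[IN,N]=IN$, and each functional $f(\,\cdot\otimes a)$ on $S$ has rank at most $R$. It follows that $N$ has few subalgebras of small codimension.

Next, $N$ has a subalgebra $\mfn$ of small codimension that consists of ad-nilpotent elements. For classical $S$, take the kernel of $N\to S$; for Cartan type, take the preimage of $S\cap\mm^2\Der O$. The preimage $\hat\mfn$ of $\rho(\mfn)$ in $\mathfrak{gl}(V_0)$ is nilpotent. Each of its elements has an iterated $p$th power that is scalar, and so has its eigenvalues in $F$.

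Any nilpotent Lie algebra acting on a nonzero space of dimension at most $D$, with all eigenvalues in $F$, has a line stabilizer of codimension at most $\log_pD$. To see this, pass to its image on an irreducible submodule. If the image is abelian, the submodule is a line. Otherwise, take a noncentral element of the second center. Its centralizer has codimension $1$ and preserves an eigenspace, which has dimension at most $D/p$ by Lemma \ref{lem:induced}. Now use induction.

So there is a line $Fv\subseteq V_0$ whose stabilizer $U$ in $N$ has small codimension $c$. Choose a linear lift $\tilde\rho$ of $\rho$ with $\tilde\rho(U)v=0$, and let
\[ \psi(a,a')=[\tilde\rho(a),\tilde\rho(a')]-\tilde\rho([a,a'])\in F. \]
The cocycle $\psi$ vanishes on $U\times U$, so its radical, which is a subalgebra, has codimension at most $2c$. Hence there are few possibilities for $(U,\psi)$. Fix one, and let $\mcU$ be the enveloping algebra of $N$ twisted by $\psi$, so that $V_0=\mcU v$.

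Let $y_1,\dots,y_c$ span a complement to $U$. By Jacobson's formula, $(\ad y_i)^{p^a}\in\Der S\otimes1+\ad N$ for all $a$. So there are monic $p$-polynomials $Q_i$, of degrees between $p$ and $p^{\gamma+1}$, and elements $z_i\in N$, such that $Q_i(\ad y_i)=\ad z_i$. As $N$ is perfect, the elements $Q_i(y_i)-z_i$ are central in $\mcU$. They act on $V_0$ as scalars $\lambda_i$, for which there are $|F|^c$ choices. By the PBW theorem, the $\mcU$-module with generator $v$ and relations $Uv=0$ and $(Q_i(y_i)-z_i-\lambda_i)v=0$ has dimension at most $p^{c(\gamma+1)}$. It has few composition factors, and $V_0$ is one of them.
\end{proof}

\begin{prop}\label{prop:affinecount}
Fix a finite field $E$ of characteristic $p\ge7$ and an integer $D\ge2$. Consider the Lie rings in Theorem \ref{thm:structure}(3) with $|H|>p$, $\End_H(V)\cong E$, and $\dim_EV=D$. Up to isomorphism, there are at most $|E|^e$ of them, where $e$ is small. If $E=\F_p$ and $p>D^2$, their number is bounded in terms of $D$ alone.
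\end{prop}
\begin{proof}
We use the notation of Proposition \ref{prop:linear}. Write $N=S\otimes O_{j_1}$, where $S$ is central simple over a field $E_1$. By part (3) of that proposition, the action on $V_0=V/\mm V$ gives an absolutely irreducible, $\F_p$-linear homomorphism $\rho\colon N\to\mathfrak{pgl}_E(V_0)$.

We claim that $L$ is determined by four data: the pair $(N,y|_N)$; the polynomial $P_y$ for the action of $y$ on $Z$; the map $\rho$; and the operator $\bar y$ on $V_0$. By Lemma \ref{lem:orbit}(3), $P_y$ and $\bar y$ determine $V$ together with the actions of $Z$ and $y$. The same lemma, applied to $\End_Z(V)/Z$, shows that $A_1+Z$ consists of those $T\in\End_Z(V)$ for which there is $a\in N$ such that $(\ad y)^iT$ induces $\rho(y^ia)$ for all $i$. Finally, $A_1$ is the derived subring of $A_1+Z$. This proves the claim.

There are at most $|E|^j$ choices for $P_y$, where $p^j\le D$. The first three data determine the commutators of $\bar y$ with $\rho(N)$ modulo scalars, so they leave at most $|E|$ choices for $\bar y$.

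Let $F$ be the compositum of $E$ and $E_1$. Then $N\otimes_{\F_p}F=\bigoplus N_\varphi$, where $\varphi$ runs over the embeddings of $E_1$ in $F$. The lifts of different summands commute, so $V_0\otimes_EF$ is a tensor product of absolutely irreducible projective representations of the $N_\varphi$. The number of nontrivial factors is between $1$ and $\log_2D$, and the Galois group of $F/E$ permutes them freely. Thus $[F:E]\le\log_2D$.

The natural map from $N\otimes F$ to $(\End_Z(V)/Z)\otimes_EF$ is nonzero, and its kernel is a $y$-invariant ideal. Since $y$ is transitive on each $N_\varphi$, one of these summands embeds. So $\dim_{E_1}N\le D^2$.

We are free to change $y$ by an element of $A_1$. By Theorem \ref{thm:class} and Lemmas \ref{lem:forms} and \ref{lem:fiber}, the number of choices for $(N,y|_N)$ is then at most a small power of $|E|$. If $n$ is the bound in Lemma \ref{lem:reps}, the number of choices for $\rho$ is at most $(1+[E_1:\F_p]n)^{\log_2D}$, which is also at most a small power of $|E|$. This proves the first assertion.

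If $E=\F_p$ and $p>D^2$, then $j=j_1=0$, and $S$ is classical with $\gamma=0$. So we may take $y$ to centralize $A_1$, and $H$ is $A_1$ or $A_1+\F_p\cdot 1$. By Theorem \ref{thm:class}(1) and the last part of Lemma \ref{lem:reps}, the number of choices for $S$ and $\rho$ is bounded in terms of $D$.
\end{proof}

All that remains is to add up the contributions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The abelian Lie ring of order $p^2$ has covering number $p+1$. By Theorem \ref{thm:finite}, it therefore suffices to show that cases (2) and (3) of Theorem \ref{thm:structure} contribute $O(X^{1-\delta})$ further values up to $X$.

Consider case (2), with $N=S\otimes O_j$ and $S$ central simple over $\F_q$. By Lemma \ref{lem:fiber}, there are at most $q^{j+\gamma}$ possibilities for $L$ once $S$ and $j$ are given. By Proposition \ref{prop:coset}, $\sigma(L)\le X$ implies that
\begin{equation}\label{eq:size}
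q^{\beta p^j}\le X.
\end{equation}

Suppose that $S$ is classical. If $\ell=1$ and $j=0$, then $L=\mathfrak{sl}_2(\F_q)$. There are $O(X^{1/2})$ prime powers $q\le X$ that are not prime, and by \eqref{eq:sl2} only $O(X^{1/2})$ primes can occur. For any other pair $(\ell,j)$, we have $j+\gamma+1\le\ell\,7^j/2$, so summing $q^{j+\gamma}$ over the $q$ allowed by \eqref{eq:size} gives $O(X^{1/2})$. There are $X^{o(1)}$ possible pairs $(\ell,j)$, so the classical algebras contribute at most $X^{1/2+o(1)}$ values.

Suppose that $S$ is of Cartan type. We claim that there are absolute constants $C$ and $c<1$ such that, for a given type and given $q,m,n_1,\dots,n_m$, the sum of $q^\gamma$ over the possible $S$ is at most $Cq^{c\beta}$. By Lemma \ref{lem:forms}, this sum is at most $q^{\nu^2+2\nu+2}$. Since $\nu\le2\kappa^2+2\kappa$, the exponent is at most $\beta/2$ for all but finitely many tuples $(p,m,n_1,\dots,n_m)$. For these remaining tuples, the claim follows from Theorem \ref{thm:class}(4) and $\gamma<\beta$, unless $S$ has type $\mathsf H$ with $m\ge4$. In that case $\kappa\ge2$ and $m\le2\kappa$, and Lemma \ref{lem:forms} gives the exponent
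\[ m^2+\nu+2\le6\kappa^2+\kappa+2<\tfrac45\cdot7^\kappa\le\beta. \]
This proves the claim.

For $j\ge1$ we have $(c\beta+j)/(\beta p^j)\le4/7$, because $\beta\ge1/3$. So, by \eqref{eq:size}, each choice of the type and of $q,j,m,n_1,\dots,n_m$ contributes at most $CX^{\max\{c,4/7\}}$ values. Moreover, \eqref{eq:size} forces $p=O(\log X)$ and $j,\kappa=O(\log\log X)$, so there are only $X^{o(1)}$ such choices.

Now consider case (3), and write $|V|=|E|^D\le X$. If $|H|=p$, then $\sigma(L)=|V|+1$, and $|V|$ is prime apart from $O(X^{1/2})$ values. Otherwise $H$ is nonabelian, so $D\ge2$. Choose an absolute constant $D_0\ge4$ such that the exponent in Proposition \ref{prop:affinecount} is at most $D/4$ whenever $D>D_0$. There are $O(X^{1/4})$ pairs $(E,D)$ with $D>D_0$, and each contributes at most $X^{1/4}$ values.

Finally, let $2\le D\le D_0$. By the last part of Proposition \ref{prop:affinecount}, the prime fields $E$ contribute $O(X^{1/D})$ values in total. There are $O(X^{1/(2D)})$ other fields with $|E|^D\le X$. For each of them, Proposition \ref{prop:abelian} leaves at most $2|E|^{D-1}\le2X^{1-1/D}$ possible values of $\tau$. These fields therefore contribute $O(X^{1-1/(2D_0)})$ values, and the proof is complete.
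\end{proof}

\end{document}
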